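# How often Newtonian mechanics fails in slow chaotic scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cross section for Newtonian mechanics to predict the wrong exit in slow planar scattering is bounded by the Newtonian uncertainty function at resolution $c^{-2}$. No hyperbolicity is needed. For hyperbolic scattering the cross section is exactly of order $c^{-2\alpha}$, where $\alpha$ is the uncertainty exponent. For the potential $x^2y^2e^{-(x^2+y^2)}$ it decays more slowly than $c^{-2}$, by a power, at all but isolated energies below the maxima. The fractal dimension is not robust in general: we construct a smooth potential whose singular impact parameters have Newtonian dimension 0 and a relativistic dimension that tends to 1 as $c\to\infty$.

## I. Introduction

Chaos amplifies the small relativistic corrections to slow motion, so a Newtonian trajectory may end far from the true one [1,2]. For scattering by the four-hill potential

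$$V(x,y)=x^2y^2e^{-(x^2+y^2)} \tag{1}$$

this was seen numerically by Aguirregabiria [3]. He also found that the set of singular impact parameters has nearly the same dimension in both theories. Later numerical work compared statistical predictions [4] and followed the dimension and the exit basins as $v/c$ grows [5,6]. On the rigorous side, chaotic motions have been constructed in a relativistic two-centre problem [7]. The dimension of a horseshoe is also known to depend smoothly on parameters [8], so its Newtonian value is in error by $O(c^{-2})$.

These works do not say how often the Newtonian prediction fails, or whether the dimension has a Newtonian limit without hyperbolicity. We answer both questions. Theorems 1 and 2 give the law of the error, Theorem 3 applies it to (1), and Theorem 4 shows that the Newtonian dimension can be as wrong as possible.

Take a particle of unit mass with Hamiltonian $H=\sqrt{c^4+c^2\mathbf p^2}+V(\mathbf r)$. Fix the energy $E=H-c^2$ and write $\varepsilon=c^{-2}$ and $K=E-V$. Then $\mathbf p^2=2K+\varepsilon K^2$, the Lorentz factor is $1+\varepsilon K$, and in proper time

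$$\frac{d\mathbf r}{ds}=\mathbf p,\qquad \frac{d\mathbf p}{ds}=-(1+\varepsilon K)\nabla V. \tag{2}$$

This is the known reduction to a Newtonian problem with potential $-K-\varepsilon K^2/2$ [7,9]. Newtonian mechanics is the case $\varepsilon=0$, and slow motion is the limit $\varepsilon\to0$.

To compare the two theories, put $a=(1+\varepsilon K/2)^{1/2}$, $\mathbf p=a\mathbf u$ and $dt=a\,ds$. Then

$$\dot{\mathbf r}=\mathbf u,\qquad \dot{\mathbf u}=-\nabla V-\frac{\varepsilon}{4a^2}\left[\mathbf u^2\,\nabla V-(\mathbf u\cdot\nabla V)\,\mathbf u\right]. \tag{3}$$

These equations define flows $\psi_\varepsilon^t$ on one fixed surface $\Sigma=\{\mathbf u^2/2+V=E\}$. The flow $\psi_\varepsilon^t$ preserves the measure $a\,d\nu$, where $d\nu=dx\,dy\,d\phi$ and $\phi$ is the direction of $\mathbf u$. Below, $\varepsilon$ is small, and $C$, $\lesssim$ and $\asymp$ involve constants independent of $\varepsilon$.

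## II. Chaotic scattering

### A. Exits

Let $V\ge0$ be smooth and rapidly decreasing with all its derivatives, and let $E>0$ be a regular value of $V$. The scattering region is a convex polygon $Q=\{\ell_j\le0\text{ for all }j\}$, where $\ell_j$ is affine with unit gradient $\mathbf n_j$. We assume that $V>E$ at the vertices and that

$$\mathbf n_j\cdot\nabla V\le0\ \text{ where }\ell_j\ge0,\qquad \mathbf n_j\cdot\nabla V=0\ \text{ where }\ell_j=0. \tag{4}$$

The potential (1), introduced in [10], qualifies with $Q=[-1,1]^2$ for $0<E<V_0=e^{-2}$. So do three well-separated, radially decreasing bumps at the vertices of a triangle, a standard example of hyperbolic scattering [11].

By (2) and (4), the lines $\ell_j=0$ are invariant, and $\ell_j$ is a convex function of $s$ while it is nonnegative. A particle that leaves $Q$ therefore does so transversally and never returns. The *outcome* $\sigma_\varepsilon$ of an orbit is $j$ if it leaves through side $j$, $0$ if it never meets $Q$, and $*$ if it stays in $Q$ for all large times.

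Incoming orbits are labelled by their direction $\theta$ and impact parameter $b$. They depend smoothly on $(\theta,b,\varepsilon)$, and almost all of them escape [12]. Those with $|b|$ larger than some $b_{\max}$ miss $Q$. Outside a large disc, $\mathbf r^2$ is strictly convex in $s$. The *error cross section*, integrated over directions, is

$$P(\varepsilon)=\text{area of }\{(\theta,b):\ \sigma_\varepsilon(\theta,b)\ne\sigma_0(\theta,b)\}.$$

We compare it with the uncertainty function [13] of the Newtonian problem. Fix a sufficiently large radius $R$. Let $U(\delta)$ be the set of $z\in\Sigma$ with $|\mathbf r|\le R$ such that $\sigma_0$ is not constant on the ball of radius $\delta$ about $z$, and put

$$F(\delta)=\nu\big(U(\delta)\big).$$

When $F(\delta)\asymp\delta^\alpha$, the number $\alpha$ is the uncertainty exponent. In computations such as those of [3] one varies $b$ only. Accordingly, let $f_\varepsilon(\delta)$ be the area of the set of $(\theta,b)$ for which $\sigma_\varepsilon$ does not take the same value at $b-\delta$, $b$ and $b+\delta$.

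### B. An upper bound for the error

Gronwall's inequality gives a poor bound, because a trajectory may accumulate corrections for an arbitrarily long time. We use conservation of flux instead, in the spirit of Hamiltonian transport theory [14].

**Theorem 1.** *For all small $\varepsilon>0$ and all $\delta>0$,*

$$P(\varepsilon)\le\frac{F(C\varepsilon)}{\sqrt{2E}},\qquad |f_\varepsilon(\delta)-f_0(\delta)|\le3P(\varepsilon).$$

*Proof.* We first show that every escaping incoming orbit of $\psi_\varepsilon$ contains a state $z_*$ with $\sigma_0(z_*)=\sigma_\varepsilon(z_*)$. If the orbit meets $Q$, take the state in which it leaves. Otherwise take a state at which $\max_j\ell_j$ is least. There one has indices $j,k$, possibly equal, with $\ell_j=\ell_k>0$ and $\mathbf n_j\cdot\mathbf u\ge0\ge\mathbf n_k\cdot\mathbf u$. By convexity, the Newtonian orbit of $z_*$ has $\ell_j>0$ in the future and $\ell_k>0$ in the past. Its outcome is therefore also $0$.

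For $|b|\le b_{\max}$, let $z_\varepsilon(\theta,b)$ be the state in which the orbit enters a fixed large disc. The arc from $z_\varepsilon$ to $z_*$ lies in a fixed bounded region. We take $R$ large enough to contain this arc extended by one unit of time. We also have $\operatorname{dist}(z_\varepsilon,z_0)\le C\varepsilon$ and, by (3),

$$\operatorname{dist}(\psi^t_\varepsilon z,\psi_0^tz)\le C\varepsilon\qquad(|t|\le1). \tag{5}$$

Suppose that the two theories disagree at $(\theta,b)$. Consider the Newtonian outcome of the current relativistic state, $g(t)=\sigma_0(\psi_\varepsilon^tz_\varepsilon)$. Since $g$ equals the relativistic outcome at $z_*$, there are two cases.

* $g(0)\neq\sigma_0(z_0)$. For $0\le t\le1$, the state $\psi_\varepsilon^tz_\varepsilon$ is within $C\varepsilon$ of both $\psi_0^tz_\varepsilon$ and $\psi_0^tz_0$, and these have different Newtonian outcomes.
* $g(t_1)\ne g(t_2)$ for two times on the arc with $t_1<t_2\le t_1+1$. For $t_1\le t\le t_1+1$, the state $\psi_\varepsilon^tz_\varepsilon$ is within $C\varepsilon$ of both states $\psi_0^{t-t_i}\psi_\varepsilon^{t_i}z_\varepsilon$, whose Newtonian outcomes are $g(t_i)$.

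In either case the relativistic orbit spends at least one unit of time in $U(C\varepsilon)$.

The map $(\theta,b,t)\mapsto\psi_\varepsilon^tz_\varepsilon$ is injective. In these coordinates the invariant measure is $p_\infty\,d\theta\,db\,dt$, where $p_\infty=(2E+\varepsilon E^2)^{1/2}$. Hence

$$p_\infty P(\varepsilon)\le\int_{U(C\varepsilon)}a\,d\nu .$$

Since $a\le p_\infty/\sqrt{2E}$, the first inequality follows. For the second, the two triples of outcomes coincide unless the theories disagree at one of the three impact parameters. ∎

In particular, if $F(\delta)\asymp f_0(\delta)\asymp\delta^\alpha$, then

$$f_\varepsilon(\delta)/f_0(\delta)=1+O\big((\varepsilon/\delta)^\alpha\big). \tag{6}$$

The two log-log plots thus agree at all resolutions $\delta\gg c^{-2}$, even if there are KAM islands.

### C. The bound is attained

A *gate* is a hyperbolic periodic orbit that oscillates along a side of $Q$. A *basic set* is a compact, transitive, locally maximal hyperbolic set other than a single closed orbit. The *trapped set* is the union of all bounded orbits.

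**Theorem 2.** *Suppose that the Newtonian flow has a basic set $\Lambda$, of dimension $1+2d$, that contains gates $\Gamma_1,\Gamma_2$ on two different sides. Then*

$$P(\varepsilon)\gtrsim\varepsilon^{1-d}.$$

*This bound holds even if one counts only the data for which one theory predicts side 1 and the other side 2. If $\Lambda$ is the whole trapped set, then $F(\delta)\asymp\delta^\alpha$ with $\alpha=1-d$, and*

$$P\asymp c^{-2\alpha}. \tag{7}$$

No genericity assumption is made on the relativistic correction. We use the following standard facts about basic sets of volume-preserving flows in three dimensions [15].

1. One has $d>0$. The local stable leaves form a Lipschitz lamination. They cut a transverse curve in a Cantor set whose balls of radius $\rho$ have Hausdorff $d$-measure $\asymp\rho^d$. The same holds for the unstable leaves.
2. Transverse curves are expanded with bounded distortion near $\Lambda$. Any two periodic orbits of $\Lambda$ are joined by transverse heteroclinic orbits.
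3. The set $\Lambda$ persists for small $\varepsilon$. The point of a transverse curve with a given symbolic itinerary is a $C^1$ function of $\varepsilon$, and its derivative depends continuously on the itinerary and on the curve. Its orbit stays $O(\varepsilon)$-close to the original one on successive Poincaré sections.

Fact 3 comes from the implicit function theorem proof of structural stability (see [16]), applied to one-sided sequences that start on the curve.

*Proof.* The normal variational equation along a gate is $\xi''=k\xi$, with $k\ge0$ by (4). Its unstable solution has $\xi\xi'>0$ and its stable solution has $\xi\xi'<0$. So $W^s(\Gamma_i)$ and $W^u(\Gamma_i)$ each have an inner branch and an outer branch, and by convexity the outer branches extend to infinity. Convexity also shows that the dense orbits of $\Lambda$ lie over $Q$, and hence so does all of $\Lambda$.

*Step 1: the entrance moves at first order.* The outer branch of $W^s(\Gamma_1)$ is a cylinder whose incoming data form a smooth closed curve $\mathcal C_\varepsilon$. The symplectic form vanishes on this cylinder. Hence $\oint\mathbf p\cdot d\mathbf r$ has the same value on $\Gamma_1$ as on a loop far away, where $\mathbf p\cdot d\mathbf r\to-p_\infty b\,d\theta$. The segment traced by $\Gamma_1$ does not depend on $\varepsilon$, so

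$$\left|\oint_{\mathcal C_\varepsilon}b\,d\theta\right|=\oint_{\Gamma_1}\left[\frac{K(2+\varepsilon K)}{E(2+\varepsilon E)}\right]^{1/2}|d\mathbf r|.$$

The derivative of the right side at $\varepsilon=0$ is

$$-\frac14\oint_{\Gamma_1}(K/E)^{1/2}\,V\,|d\mathbf r|<0. \tag{8}$$

Thus $\mathcal C_\varepsilon$ has nonzero normal velocity along some arc of $\mathcal C_0$.

Foliate a neighbourhood of this arc by short transverse segments $J$, with coordinate $\zeta$. After a fixed time, $J$ crosses the local stable manifold of $\Gamma_1$ transversally. The stable leaves of the points of $\Lambda$ near $\Gamma_1$ therefore cut $J$ in a Cantor set $S$. By Fact 3, if $J$ is short enough, the continuation of every $\zeta\in S$ satisfies

$$\varepsilon\lesssim|\zeta(\varepsilon)-\zeta(0)|\le C_1\varepsilon. \tag{9}$$

*Step 2: outcomes near the stable manifold.* This step is a quantitative form of the Wada property [17]. Take a curve that crosses the inner branch of $W^s_{\rm loc}(\Gamma_1)$ transversally. The points on one side of the crossing follow the outer unstable branch, and they all have outcome 1.

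The points on the other side follow the inner unstable branch. That branch crosses $W^s(\Gamma_2)$ transversally, so it meets a ball $O$ whose states have outcome 2 for all small $\varepsilon$. Let $\mu>1$ be the multiplier of $\Gamma_1$. By the inclination lemma and bounded distortion, for each large $n$ the curve contains an arc that enters $O$ after $n$ turns. Both the length of this arc and its distance from the crossing are $\asymp\mu^{-n}$. On this side, therefore, every short interval ending at the crossing contains at least a fixed fraction of points with outcome 2.

*Step 3: counting.* Put $\rho=L\varepsilon$, where the constant $L$ is chosen below. By Fact 1, $S$ contains $\gtrsim\rho^{-d}$ points at mutual distances at least $\rho$. Follow the interval of radius $\rho/4$ about each of them until it has been stretched to a fixed size. By transitivity, after a further bounded time it crosses the inner branch of $W^s_{\rm loc}(\Gamma_1)$.

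This gives $\gtrsim\rho^{-d}$ points $\zeta_i\in S$, at mutual distances at least $\rho/2$. They reach $W^s_{\rm loc}(\Gamma_1)$ after $O(\log1/\rho)$ returns, with expansion $\asymp1/\rho$. By Fact 3, the relativistic expansion at $\zeta_i(\varepsilon)$ differs from the Newtonian one by a factor $1+o(1)$.

Pulling Step 2 back to $J$ gives constants $\kappa,\beta>0$, independent of $L$, with the following property for the flow with parameter $\varepsilon'\in\{0,\varepsilon\}$.

* On one side of $\zeta_i(\varepsilon')$, all points within distance $\kappa\rho$ have outcome 1.
* On the other side, every interval of length at most $\kappa\rho$ ending at $\zeta_i(\varepsilon')$ has outcome 2 on a fraction at least $\beta$.

By continuity in $\varepsilon'$, the sides are the same for both flows.

Choose $L$ so that $C_1\le L\min(\kappa,1/8)$. The intervals between $\zeta_i(0)$ and $\zeta_i(\varepsilon)$ are then disjoint. Each of them lies on the first side for one theory and on the second side for the other. By (9), the theories disagree on a subset of $J$ of length $\gtrsim\beta\varepsilon\rho^{-d}\asymp\varepsilon^{1-d}$. Integration over the segments $J$ proves the lower bound.

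Now let $\Lambda$ be the whole trapped set. The function $\sigma_0$ is locally constant at every orbit that is unbounded in both time directions. Its discontinuities thus lie in $W^s(\Lambda)\cup W^u(\Lambda)$. By compactness, the part of this set over a bounded region is contained in the images of the local stable and unstable sets under the flow for a fixed time. Fact 1 then gives $F(\delta)\lesssim\delta^{1-d}$. Together with Theorem 1 and the lower bound, this proves the remaining claims. ∎

### D. The four-hill potential

For the potential (1) we can construct the basic set required by Theorem 2.

**Theorem 3.** *Let $V$ be given by (1). There is a set $\mathcal E\subset(0,V_0)$, possibly empty and with no accumulation point in $(0,V_0]$, such that for each $E\in(0,V_0)\setminus\mathcal E$ there is $d>0$ with*

$$c^{-2(1-d)}\lesssim P\lesssim F(Cc^{-2}).$$

*The lower bound holds even if one counts only the data for which the theories predict opposite exits. If $E\in\mathcal E$, every Newtonian particle that enters the square leaves through the opposite side, so the scattering is not chaotic.*

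*Proof.* All orbits in this proof are Newtonian. Rescale time so that $V=g(x)g(y)$, with $g(x)=x^2e^{1-x^2}$ and $0<E<1$. The periodic orbits $\Gamma_\pm$ on $x=\pm1$ have variational equation $\ddot\xi=4g(y)\xi$, so they are gates.

*Step 1: two curves.* Since $\ddot x\ge0$ for $-1<x<0$, the inner branch of $W^u(\Gamma_-)$ reaches $x=0$ transversally. It traces an analytic Jordan curve $\mathcal C^u$ in the $(y,\dot y)$ plane. By reversibility and the symmetry $x\to-x$, the corresponding curve $\mathcal C^s$ of $W^s(\Gamma_+)$ is the mirror image of $\mathcal C^u$ under $\dot y\to-\dot y$.

Both curves are invariant under $(y,\dot y)\to(-y,-\dot y)$. Neither contains the origin, which represents free motion along the $x$ axis. So both enclose the origin, and they enclose equal areas. They therefore either coincide or cross, and a crossing has finite order by analyticity. Let $\mathcal E$ be the set of energies at which they coincide.

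The states entering through the left side form an open disc bounded by $\Gamma_-$. The flow maps this disc continuously and injectively into the section $x=0$. The image avoids $\mathcal C^u$, contains the origin, and approaches $\mathcal C^u$ as the state approaches $\Gamma_-$. It is therefore the interior of $\mathcal C^u$. Likewise, the interior of $\mathcal C^s$ consists of the states that go directly to the right side. With the symmetry of the square, this proves the assertion about $E\in\mathcal E$.

*Step 2: crossings give a basic set.* The following argument goes back to Conley (see [18]). Let an analytic arc $\mathcal A$ in a Poincaré section cross the stable manifold of a gate, and let another arc $\mathcal B$ cross its unstable manifold. We claim that some iterate of $\mathcal A$ meets $\mathcal B$ transversally.

By Moser's theorem [19], in suitable analytic coordinates the return map is

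$$(\xi,\eta)\mapsto\big(\mu(I)\xi,\ \eta/\mu(I)\big),\qquad I=\xi\eta,\quad\mu(0)>1 .$$

Move the arcs into this chart, and choose signs so that both enter the quadrant $\xi,\eta>0$. There they are graphs $\eta=\eta_{\mathcal A}(I)$ and $\xi=\xi_{\mathcal B}(I)$, given by convergent series in a root of $I$ with positive constant terms. The $n$th iterate of $\mathcal A$ meets $\mathcal B$ where

$$n=N(I):=\frac{\log\big(\eta_{\mathcal A}(I)\,\xi_{\mathcal B}(I)/I\big)}{\log\mu(I)} .$$

As $I\to0^+$, we have $N\to\infty$ and $IN'\to-1/\log\mu(0)$. So there is a simple root for every large $n$, which proves the claim.

If $E\notin\mathcal E$, then $W^u(\Gamma_-)$ crosses $W^s(\Gamma_+)$ and, by symmetry, $W^u(\Gamma_+)$ crosses $W^s(\Gamma_-)$. The claim, applied at $\Gamma_+$, gives a transverse homoclinic orbit of $\Gamma_-$. Applied next at $\Gamma_-$, it gives a transverse heteroclinic orbit from $\Gamma_-$ to $\Gamma_+$. Symmetry gives the opposite connection. By the Smale–Birkhoff theorem [15], both gates lie in one basic set, and Theorems 1 and 2 apply.

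*Step 3: the set $\mathcal E$ is discrete.* The two curves depend analytically on $E$. Near an accumulation point of $\mathcal E$ in $(0,1)$, one is a normal graph over the other. The height of this graph is analytic in $E$, and so it vanishes identically. The accumulation points thus form an open and closed subset of $(0,1)$. It remains to show that all energies close to 1 lie outside $\mathcal E$.

Take $E=1$ and start at $(-1,0)$ with small $\dot x=\kappa>0$ and with $\dot y>0$. The quantity $W=\dot y^2/2+g(y)$ satisfies

$$W(0)=1-\kappa^2/2,\qquad \dot W=\big(1-g(x)\big)\,g'(y)\,\dot y .$$

For $\kappa=0$ the orbit $y_0(t)$ tends to 1, with $dg(y_0)/dt\asymp e^{-4t}$. For small $\kappa$ we have $x=-1+\kappa\xi+O(\kappa^2)$ on bounded time intervals, where $\ddot\xi=4g(y_0)\xi$, $\xi(0)=0$ and $\dot\xi(0)=1$. Hence

$$W(T)=1+\kappa^2\left(-\frac12+2\int_0^T\xi^2\,\frac{dg(y_0)}{dt}\,dt\right)+O(\kappa^3).$$

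The function $\xi$ is increasing and $g(y_0)\to1$ exponentially, so $\xi\asymp e^{2t}$ for large $t$. The integral therefore diverges as $T\to\infty$. Fix $T$ large and then $\kappa$ small, so that $W(T)>1$.

After time $T$, and while $y<1$, the quantity $W$ does not decrease and $\dot y^2/2\ge W(T)-1$. Meanwhile

$$\dot x^2/2=1-W+g(y)\big(1-g(x)\big)$$

shows that $x=\pm1$ cannot be reached. The particle thus leaves transversally through the top side. The same happens for all $E$ slightly below 1, so these energies are not in $\mathcal E$. ∎

### E. The dimension need not have a Newtonian limit

Equation (6) says nothing about resolutions finer than $c^{-2}$, and it is these that determine the dimension.

**Theorem 4.** *There are a smooth compactly supported potential satisfying the assumptions of Sec. II A, an energy $E$ and a direction $\theta_0$ with the following properties. The Newtonian outcome, as a function of $b$, has finitely many discontinuities. For every large $c$, the discontinuities of the relativistic outcome form a set of Hausdorff dimension at least $1-C/\log c$.*

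The proof uses Melnikov's integral and a separatrix map [20], for barriers with quartic tops. Chaotic sets of large dimension near split separatrices are known in other conservative systems [21].

*Proof. Step 1: the potential.* Let

$$V=\chi_1(x)\,\chi_2(y)\,\big[2+v(x)+w(y)\big],$$

where all four functions are smooth and even, and are chosen as follows.

* $v=-(1-x^2)^4$ for $|x|\le1.1$. Beyond that, $v$ is nonincreasing in $|x|$ and at least $-1$.
* $w$ is nondecreasing in $|y|$, equals $\omega^2y^2/2$ where this is at most 3, and equals 4 for $|y|\ge Y$. The small frequency $\omega$ is fixed in Step 2.
* The cutoffs $\chi_1,\chi_2\geq0$ have compact support and are nonincreasing away from 0. They equal 1 for $|x|\le2$ and $|y|\le Y+1$, respectively.

Take $Q=[-1,1]\times[-Y,Y]$ and a regular value $E=2+E_\perp$ with $0<E_\perp<1$. Then (4) holds. In the channel $|x|\le1.1$, $|y|\le Y$, the particle only sees the harmonic part of $w$.

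Write $p=p_x$, $A=p^2/2$, $B=v(x)$ and $h=A+B$. Newtonian motion in the channel conserves $h$. An incoming particle enters $Q$ exactly when it enters the channel with $h>0$, and it then crosses to the opposite side. The Newtonian discontinuities in the $(\theta,b)$ cylinder are therefore two smooth closed curves. They are obtained by following the ellipses $h=0$ at $x=\mp1.1$ back to infinity. By Sard's theorem we can choose $\theta_0$ so that the line $\theta=\theta_0$ is transverse to both curves and meets the left one. It meets them in finitely many points.

*Step 2: the relativistic splitting.* Put $y=\sqrt{2\mathcal I}\,\omega^{-1}\sin\omega t$ and $p_y=\sqrt{2\mathcal I}\cos\omega t$, and use this phase $t$ as time. For small $|h|$, solving $H-c^2=E$ for $-\mathcal I$ gives the reduced Hamiltonian

$$G(A,B,t,\varepsilon)=h-E_\perp-\tfrac12\varepsilon k^2+O(\varepsilon^2),\qquad k=A+(E_\perp-h)\cos^2\omega t .$$

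It is smooth in all its arguments. The equations of motion are $\dot x=pG_A$ and $\dot p=-v'G_B$. For $\eta=h/\varepsilon$ they imply

$$d\eta=m\,dB,\qquad m=\frac{G_A-G_B}{\varepsilon G_A}=-k+O(\varepsilon). \tag{10}$$

Let $B_0(t')$ be the value of $v$ along the Newtonian separatrix $\dot x=\sqrt2(1-x^2)^2$ with $x(0)=0$. It is even and integrable. For a separatrix that crosses $x=0$ at time $t$, let $M_-(t)$ and $M_+(t)$ be the integrals of $-k\,dB_0$ before and after the crossing. Integration by parts gives

$$M_-(t)+M_+(t)=M\sin2\omega t,\qquad M=E_\perp\omega\int_{-\infty}^{\infty}|B_0(t')|\cos2\omega t'\,dt' .$$

Fix $\omega$ so small that $M>0$. By symmetry, the same formulas hold for motion to the left.

*Step 3: one passage.* To a crossing of $x=0$ with data $(\eta,t)$, assign the number $\lambda=\eta+M_+(t)$. We claim the following, uniformly for $\lambda$ in compact subsets of $\mathbb R\setminus\{0\}$. If $\lambda>0$, the particle leaves $Q$. If $\lambda<0$, it returns to $x=0$ with

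$$\hat\lambda=\lambda+M\sin2\omega\hat t+o(1),\qquad \hat t-t=\varepsilon^{-1/4}\big(T_0|\lambda|^{-1/4}+o(1)\big), \tag{11}$$

where $T_0>0$. Moreover, the derivative of the map $(\eta,t)\mapsto(\hat\eta,\hat t)$ has norm at most $\mathcal L=C\varepsilon^{-1/4}$.

We may suppose $p>0$. Put $\xi=1-x$. By (10), $\eta$ stays bounded. For fixed small $\kappa$, the orbit follows the separatrix as far as $\xi=\kappa$, and (10) gives $\eta=\lambda+O(\kappa^4)+o(1)$ while $\xi\le\kappa$. Since $p^2/2=\varepsilon\eta-v(x)$, the particle passes $x=1$ if $\lambda>0$ and turns before it if $\lambda<0$. Applying the same estimate to the way back gives the first formula in (11).

Near the turning point use $X=\varepsilon^{-1/4}\xi$, $\Pi=\varepsilon^{-1/2}p$ and $\tau=\varepsilon^{1/4}t$. The equations tend to

$$dX/d\tau=-\Pi,\qquad d\Pi/d\tau=-64X^3,\qquad \Pi^2/2-16X^4=\lambda .$$

The total time along this limiting orbit is finite, and by scaling it is $T_0|\lambda|^{-1/4}$. For large $X_0$ we have $|p|\asymp\xi^2$ in the region $X\ge X_0$, so the time spent there is $O(\varepsilon^{-1/4}/X_0)$. Letting $\varepsilon\to0$ and then $X_0\to\infty$ proves the second formula.

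To bound the derivative, fix $X_0$ and put $\xi_0=X_0\varepsilon^{1/4}$. For $\xi\ge\xi_0$ take $\xi$ as the independent variable. Linearizing $dt/dx=1/(pG_A)$ and (10) gives

$$\left|\frac{d\,\delta t}{d\xi}\right|\le C\varepsilon\big(\xi^{-6}|\delta\eta|+\xi^{-2}|\delta t|\big),\qquad \left|\frac{d\,\delta\eta}{d\xi}\right|\le C\xi^3\big(|\delta t|+\varepsilon|\delta\eta|\big).$$

The last term in each inequality has a coefficient with integral $o(1)$, and is absorbed by Gronwall's lemma. Start with a variation of size 1 and follow it through three stages.

* *Outward.* Let $Z=\max|\delta\eta|$ on this stage. Then $|\delta t|\le C(1+\varepsilon\xi^{-5}Z)$, and so $Z\le C+C(\varepsilon/\xi_0)Z$. Since $\varepsilon/\xi_0\to0$, we reach $\xi_0$ with $\delta\eta=O(1)$ and $\delta t=O(\varepsilon^{-1/4})$.
* *Turning.* The rescaled system acts for a bounded time $\tau$ and crosses $X=X_0$ transversally. Its derivatives in $(X,\Pi)$ are bounded, and its derivative with respect to the entry time is $O(\varepsilon)$. So the same two bounds hold when the orbit comes back to $\xi_0$.
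* *Inward.* Let $Z=\max|\delta t|$ on this stage. Then $|\delta\eta|\le C(1+\xi^4Z)$, and so $Z\le C\varepsilon^{-1/4}+C(\varepsilon/\xi_0)Z$. Both variations are therefore $O(\varepsilon^{-1/4})$.

This proves the claim.

*Step 4: the Cantor set.* On the line $\theta=\theta_0$, let $(\lambda_n,t_n)$ denote the data of the $n$th crossing of $x=0$, with $t_n$ lifted to a continuous function of $b$. Call a closed interval of impact parameters *good of level $n$* if $\lambda_n$ maps it onto $[-M/2,-M/4]$, the extreme values are taken at its ends, and $t_n$ varies on it by at most $\pi/\omega$.

First we find a good interval of level 1. Take a short interval of $b$ about a point of the left Newtonian curve. Its orbits enter the channel with values of $h$ of both signs. By (10), for small $\varepsilon$ the orbit at one end crosses $x=-1$ and the orbit at the other end does not. Let $b_*$ be the first value, starting from the former end, at which crossing fails.

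As $b\to b_*$, the crossing momentum tends to zero. Indeed, $p$ decreases on the way to $x=-1$, so otherwise the orbits would cross in bounded time and the limit orbit would cross too. The set $x=-1$, $p=0$ is invariant, so $t_1\to\infty$. Close to $b_*$ we have $0<h\le\varepsilon^2$ at $x=-1$, and (10) gives $\lambda_1=M\sin2\omega t_1+o(1)$. A good interval of level 1 therefore exists.

On a good interval of level $n$, (11) shows that $t_{n+1}$ varies by $\gtrsim\varepsilon^{-1/4}$. Where $\sin2\omega t_{n+1}=1$, we have $\lambda_{n+1}>M/4$ and the particle leaves. Where $\sin2\omega t_{n+1}=-1$, we have $\lambda_{n+1}<-M$.

Moving from left to right, use successive stretches on which the sine passes from 1 to $-1$. They provide $N\gtrsim\varepsilon^{-1/4}$ good subintervals of level $n+1$. Each has an escaping point to its left within the parent interval. The values of $t_{n+1}$ on different subintervals differ by at least $\pi/(2\omega)$. By Step 3, the subintervals are thus at least $\kappa_\varepsilon\mathcal L^{-n}$ apart, where $\kappa_\varepsilon>0$ does not depend on $n$.

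For each nested sequence of these intervals, take the left endpoint of the intersection. Its orbit never leaves $Q$, and it is a limit of impact parameters that do leave. It is therefore a discontinuity of $\sigma_\varepsilon$. By the separation estimate, the set of these points has a Lipschitz map onto $\{1,\dots,N\}^{\mathbb N}$, with the metric in which sequences first differing at place $n$ are at distance $\mathcal L^{-n}$. Its Hausdorff dimension is thus at least

$$\frac{\log N}{\log\mathcal L}\ge\frac{\frac14\log(1/\varepsilon)-C}{\frac14\log(1/\varepsilon)+C}\ge1-\frac{C'}{\log c}.\qquad∎$$

## III. Final comments

The two observations of Ref. [3] turn out to be linked: the exponent that measures the fractal dimension also sets the rate at which Newtonian predictions improve as the motion slows down. The value found there is $\alpha\approx0.14$. With such an exponent, the power law (7) requires $v/c$ to be divided by about 12 to halve the error cross section. A related sensitivity, to noise, has been studied numerically in [22].

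The Newtonian dimension is reliable for a horseshoe [8], but Theorem 4 shows that slow motion alone does not make it so. In that example the Newtonian discontinuities lie on finitely many smooth surfaces, so $F(\delta)\lesssim\delta$. Theorem 1 then gives $P=O(c^{-2})$, and the two uncertainty functions differ by $O(c^{-2})$. The dimensions nevertheless tend to opposite extremes. The resolution $c^{-2}$ is thus the limit down to which agreement is guaranteed.

Some questions about the potential (1) remain open here. We have not computed $d$ or shown that $\mathcal E$ is empty, although the irregular scattering function of Ref. [3] is numerical evidence that its energy $0.05V_0$ is not in $\mathcal E$. Nor have we proved that the whole trapped set is a basic set at any given energy. The equality (7) needs that property, whereas the two bounds of Theorem 3 do not. Finally, our estimates of $P$ compare the theories at equal energy and are integrated over the direction of incidence.
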